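\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Conic bundles and singular fibers on K3 double covers]{Conic bundles on rational elliptic surfaces and a formula for the singular fibers on their K3 double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic fibrations, Conic bundles, Rational elliptic surfaces, K3 surfaces}

\begin{document}

\begin{abstract}
We give a short proof of the main theorems of Garbagnati and Salgado on K3 surfaces obtained from a rational elliptic surface by a quadratic base change. We show that the Kodaira type of the fiber lying over a member of a conic bundle is given by one formula in two integers: the number of components of that member and its contact with the branch fibers. The formula yields both of their tables, together with a fiber of type $III$ which is missing from them. We also recover their description of the curves induced on the quotient by an arbitrary elliptic fibration.
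\end{abstract}

\maketitle

\section{Introduction}

A K3 surface can carry many elliptic fibrations. When it has a non-symplectic involution, these can be studied through the action of the involution and the geometry of the quotient. This approach goes back to Oguiso \cite{O} and was developed, among other places, in \cite{CG}. Garbagnati and Salgado \cite{GS} applied it to a K3 surface $X$ which is a quadratic base change of a rational elliptic surface $R$.

They obtained two main results. The first, \cite[Theorem 4.2]{GS}, divides the elliptic fibrations on $X$ into three types and identifies the corresponding curves on the quotient. The second, \cite[Theorems 5.3 and 5.5]{GS}, lists the singular fibers of the fibration induced on $X$ by a conic bundle on $R$. Its two tables have thirty rows. They are obtained by following each configuration of curves through the blow ups of the branch fibers and then through the double cover. The later survey \cite{GS2} revisits the first result and refers to \cite{GS} for the second.

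Here we replace this analysis by one computation. The two fibrations on $R$ give it an equation $w^2=a(t)s^2+b(t)s+c(t)$, and $X$ is obtained by putting $s=u^2$. Up to a constant, the discriminant of the resulting quartic in $u$ is $ac(b^2-4ac)^2$, and both factors have a geometric meaning. The order of $b^2-4ac$ counts the components of a fiber of the conic bundle (Lemma \ref{lem: nu}), and the order of $ac$ measures its contact with the branch fibers (Lemma \ref{lem: mu}). Theorem \ref{theo: formula} expresses the Kodaira type in terms of these two orders, for smooth and reducible fibers alike. The two tables follow by substitution (Corollaries \ref{cor: extra} and \ref{cor: reducible}).

The first result of \cite{GS} is proved in Theorem \ref{theo: types}. For the first two types we only condense the original argument. For the third, the norm of a rational function replaces Saint-Donat's theory of linear systems. No result of \cite{GS} is assumed anywhere. Two statements of that paper, which we quote in its arXiv version, need a small adjustment. The one-dimensional system attached to the third type is a conic, not a line, in its complete linear system (Remark \ref{rem: conic}), and a fiber of type $III$ has to be added to the first table.

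The equations we use are not new. Equations quadratic in $s$ were studied by Koll\'ar and Mella \cite{KM} and by Meira \cite{Me}, who reads the fibers of the conic bundle from them. Lemmas \ref{lem: nu} and \ref{lem: shapes} are known in substance (see also \cite{BS}, \cite[Proposition 5.1]{GS} and \cite{Co}), and we include their short proofs. Quartic models are used in \cite[Section 5.2]{BDG} and \cite[Section 6]{GS2} to find Weierstrass equations of given fibrations. Double quadrics of our shape occur in the work of Clingher and Malmendier \cite{CM}, and the Jacobian of an even quartic is the classical one from descent by $2$-isogeny \cite[Chapter X]{Si}. What we add is Lemma \ref{lem: mu} and the resulting uniform formula.

The paper ends with an example, in Section \ref{sec: example}, of a conic bundle which induces eight fibers of type $III$.

\section{Definitions and notation}

We work over an algebraically closed field $k$ of characteristic zero. An elliptic fibration is a genus 1 fibration with a section.

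\subsection{The surfaces $R$, $X$ and $\Rt$}
Let $\E_R:R\ra\PP^1$ be a relatively minimal rational elliptic surface; its fibers have class $-K_R$. Fix two distinct reduced fibers $F_1$ and $F_2$, the \emph{branch fibers}. Each has type $I_r$ ($r\geq0$), $II$, $III$ or $IV$. Choose the coordinate $s$ on the base so that they lie over $s=0$ and $s=\infty$. The minimal resolution $X$ of the base change $s=u^2$ is a K3 surface \cite[Example 12.5]{SS}. Let $\iota$ be the involution $u\mapsto -u$ and $\pi:X\ra\Rt=X/\iota$ the quotient map. The surface $\Rt$ is a blow up of $R$.

\begin{definition}
A conic bundle on $R$ is a morphism $R\ra\PP^1$ whose general fiber is a smooth rational curve. A generalized conic bundle is a nef class $C$ on $\Rt$ with $C^2=0$ and $C\cdot K_{\Rt}=-2$. A splitting genus 1 pencil is a morphism $\Rt\ra\PP^1$ whose general fiber $C$ is a smooth genus 1 curve with $C\cdot K_{\Rt}=0$.
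\end{definition}

The fibration \emph{induced} on $X$ by a fibration on $R$ or $\Rt$ is the Stein factorization of the composite map $X\ra\PP^1$.

\subsection{Two standard facts}\label{subsec: facts}
Besides the resolution of rational double points \cite[III.7]{BHPV}, we use the following.

(A) A genus 1 fibration on a K3 surface is relatively minimal and has no multiple fibers. In particular every fiber has a component of multiplicity one. The Euler numbers of the fibers add up to $24$. See \cite[Section 11.1]{H}.

(B) Take a Weierstrass equation over $k[[t]]$ with invariants $c_4$ and $\Delta\neq0$. Let $v$ be the valuation and $N=v(\Delta)$. The Euler number of the Kodaira fiber is at most $N$, with equality exactly when the equation is minimal. In that case Tate's algorithm \cite[IV.3]{Mi} gives the type
$$
\begin{array}{ll}
I_N&\text{if } v(c_4)=0 \text{ or } N=0,\\
III&\text{if } (v(c_4),N)=(1,3),\\
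I^*_{N-6}&\text{if } v(c_4)\geq2 \text{ and } N\geq 6, \text{ with at least one equality},\\
III^*&\text{if } (v(c_4),N)=(3,9).
\end{array}
$$

\section{Elliptic fibrations on $X$ and their images on $\Rt$}

In this section $\E:X\ra\PP^1$ is any genus 1 fibration, with fibers $G_t$. We describe the curves $C_t=\pi(G_t)$.

\begin{definition}
The fibration $\E$ is of type 1) if $\iota$ maps each fiber to itself, of type 2) if $\iota$ permutes the fibers nontrivially, and of type 3) if $\iota$ does not preserve the class of a fiber.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.2]{GS}}]\label{theo: types}
A fibration of type 1) is induced by a generalized conic bundle, and a fibration of type 2) by a splitting genus 1 pencil.

For a fibration of type 3), the curves $C_t$ are not the fibers of a fibration on $\Rt$. The divisors $\pi_*G_t$, equal to $C_t$ for general $t$, form a one-dimensional non-complete system of linearly equivalent curves, namely a smooth conic in the projective space $|\pi_*G_\infty|$.
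\end{theorem}

\begin{proof}
In the first two cases $\iota$ acts on the base, and $\E$ descends to a map $\Rt\ra\PP^1/\iota\simeq\PP^1$ which induces it. The general fiber $C_t$ of this map is smooth, irreducible and nef, with $C_t^2=0$. Thus $C_t\cdot K_{\Rt}=2g(C_t)-2$, and it remains to find the genus. For type 2) the map $G_t\ra C_t$ is birational, so $g(C_t)=1$. For type 1), write a nonzero regular $2$-form on $X$ as $dt\wedge\eta$. It is anti-invariant because $\Rt$ is rational, while $t$ is invariant. So the regular $1$-form $\eta|_{G_t}$ is anti-invariant, and $C_t=G_t/\iota$ has genus $0$.

For type 3), the general $\iota(G_t)$ is a genus 1 curve which is not a fiber of $\E$, so $G_t\cdot\iota(G_t)>0$. Hence $2C_t^2=(G_t+\iota(G_t))^2>0$, and $C_t$ is not a fiber of a fibration. The same inequality shows that the rational functions $\tau=\E$ and $\tau'=\E\circ\iota$ are algebraically independent. Pushing forward $G_t-G_\infty=\dv(t-\tau)$ gives
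$$\pi_*G_t-\pi_*G_\infty=\dv\big(t^2-(\tau+\tau')\,t+\tau\tau'\big).$$
Since $1$, $\tau+\tau'$ and $\tau\tau'$ are linearly independent, this parametrizes a smooth conic in $|\pi_*G_\infty|$.
\end{proof}

\begin{rem}\label{rem: conic}{\rm In \cite{GS} this last family is called a 1-dimensional non-complete linear system. The phrase has to be understood as in Theorem \ref{theo: types}, since the family is never a linear pencil.}\end{rem}

\section{Conic bundles on $R$ and singular fibers on $X$}

We now fix a conic bundle $\varphi:R\ra\PP^1$, with coordinate $t$ on the base and fiber $B_p$ over the point $p$. We denote by $\E_B:X\ra\PP^1$ the composite of $X\ra R$ with $\varphi$. We first write an equation for $R$ and interpret its coefficients, and then compute the fibers of $\E_B$. In the proofs we always take $p$ to be $t=0$.

\subsection{An equation for $R$}
By adjunction $B_p\cdot(-K_R)=2$, so the map $(\E_R,\varphi):R\ra\PP^1\times\PP^1$ has degree $2$. Its Stein factorization consists of a birational morphism $\sigma:R\ra\Rb$ and a normal double cover $\Rb\ra\PP^1\times\PP^1$. The branch curve is reduced. By the Hurwitz formula it meets a general line $t=\mathrm{const}$ in $2$ points and a general line $s=\mathrm{const}$ in $4$. So $\Rb$ has an equation
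\begin{equation}\label{eq: R}
w^2=a(t)s^2+b(t)s+c(t),
\end{equation}
where $a,b,c$ are binary quartic forms, written in the affine coordinate $t$. Put
$$\delta=b^2-4ac.$$
The curves contracted by $\sigma$ lie in fibers of $\E_R$, so none is a $(-1)$-curve, and $\sigma$ is the minimal resolution. The fibers $F_1$ and $F_2$ are the pull backs of the curves $w^2=c(t)$ and $w^2=a(t)$. They are reduced, so $ac\neq0$. The general $B_p$ is irreducible, so $\delta\neq0$.

\begin{lemma}\label{lem: nu}
The fiber $B_p$ has $1+\ord_p\delta$ components. It is smooth if $\delta(p)\neq0$.
\end{lemma}

\begin{proof}
Let $j=\ord_p\delta$. Write the right side of \eqref{eq: R} as $t^eq(s,t)$ with $t\nmid q$. Then $e\leq1$, because the branch curve is reduced. After a M\"obius change of $s$, which does not affect $j$, the coefficient of $s^2$ in $q$ is a unit at $p$. The points of $\Rb$ with $t=0$, $s=\infty$ are then smooth. Units of $k[[t]]$ are squares, so completing the square and rescaling turns \eqref{eq: R} into
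$$w^2=z^2-t^{j}\quad(e=0)\qquad\text{or}\qquad w^2=t(z^2-t^{j-2})\quad(e=1).$$
In the first case the curve $t=0$ is a smooth conic if $j=0$. If $j>0$ it is a pair of lines through an $A_{j-1}$ point (a smooth point if $j=1$), and $\sigma$ adds $j-1$ curves. In the second case it is one double line. The surface has two $A_1$ points if $j=2$, an $A_3$ point if $j=3$ and a $D_j$ point if $j\geq4$, so $\sigma$ adds $j$ curves.
\end{proof}

\begin{definition}\label{defi: contact}
The contact $\mu_i$ of $B_p$ with the branch fiber $F_i$ is defined as follows. If $B_p$ contains no singular point of $F_i$, then $\mu_i$ is $0$ or $1$ according as $B_p\cap F_i$ consists of two points or one. If $B_p$ contains a singular point of $F_i$, then
$$\mu_i=\begin{cases}2&\text{if $F_i$ has type $I_r$,}\\ 2+h&\text{if $F_i$ has type $II$, $III$ or $IV$,}\end{cases}$$
where $h$ is the number of components of $F_i$ not contained in $B_p$.
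\end{definition}

\begin{lemma}\label{lem: mu}
We have $\mu_1=\ord_pc$ and $\mu_2=\ord_pa$.
\end{lemma}

\begin{proof}
By the symmetry $s\mapsto1/s$ it suffices to treat $F=F_1$. Let $\gamma=\ord_pc\leq4$, let $Z$ be the set $F\cap B_p$, and let $\overline F=\sigma(F)$ be the curve $w^2=c(t)$. As $\overline F$ is a Cartier divisor, its smooth points are smooth on $\Rb$, and $\sigma$ is an isomorphism near them. So if $\gamma\leq1$, then $Z$ consists of $2-\gamma$ smooth points of $F$, as required.

Let $\gamma\geq2$. Then $Z$ is the fiber of $\sigma$ over the singular point $w=t=0$ of $\overline F$. It is either a singular point of $F$ or a connected union of some, but not all, components of $F$. In both cases it contains a singular point of $F$. The complement of $\sigma(Z)$ in $\overline F$ is the affine curve
$$U:\quad W^2=T^4c(1/T),$$
whose right side is a polynomial of degree $4-\gamma$. The map $F\setminus Z\ra U$ is proper, has connected fibers, and is an isomorphism outside a finite subset of $U$. Hence the pair
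$$(\text{number of connected components},\ \text{number of branches at infinity})$$
is the same for the two curves. For $U$ it is $(1,2)$, $(1,1)$, $(2,2)$ when $\gamma=2,3,4$ respectively. If $F$ has type $I_r$, then $F\setminus Z$ is a cycle cut open once, so the pair is $(1,2)$ and $\gamma=2$. Otherwise $F\setminus Z$ is a disjoint union of $h$ affine lines, so the pair is $(h,h)$ and $\gamma=2+h$.
\end{proof}

\subsection{The fibers of the induced fibration}

\begin{theorem}\label{theo: formula}
The map $\E_B$ is a genus 1 fibration. Suppose that $B_p$ has $\nu+1$ components, and let $\mu=\mu_1+\mu_2$ be its total contact with the branch fibers. Then $\min(\nu,\mu)\leq3$, and the fiber of $\E_B$ over $p$ has the following type.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c|c}
\min(\nu,\mu)&0&1&2&3\\
\hline
\text{Fiber of }\E_B&I_{2\nu+\mu}&III&I^*_{2\nu+\mu-6}&III^*
\end{array}
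$$
\end{theorem}

\begin{proof}
The generic fiber of $\E_B$ is the curve
\begin{equation}\label{eq: X}
\Gamma:\quad w^2=au^4+bu^2+c
\end{equation}
over $k(t)$. It has genus 1 because $ac\delta\neq0$. It is a torsor under
$$E:\quad y^2=x(x^2-2bx+\delta).$$
Indeed, $x=2au^2+b+2\sqrt a\,w$ satisfies $x^2-2bx+\delta=4au^2x$. Together with $y=2\sqrt a\,ux$ it defines an isomorphism $\Gamma\ra E$ over $k(t)(\sqrt a)$. Changing the sign of $\sqrt a$ replaces $(x,y)$ by $(\delta/x,-\delta y/x^2)$, which is its translate by $(0,0)$.

By (A) and Hensel's lemma, $\Gamma$ has a point over the completion of $k(t)$ at any point of $\PP^1$. It is therefore isomorphic to $E$ over that field, and $\E_B$ and $E$ have the same Kodaira fibers. The invariants of $E$ are
$$\Delta=2^8ac\,\delta^2,\qquad c_4=16(b^2+12ac)=16(\delta+16ac).$$
Since $\Delta$ is a form of degree $24$, (A) and (B) show that the equation of $E$ is minimal at every point of $\PP^1$.

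Let $v=\ord_p$ and $m=\min(\nu,\mu)$. Lemmas \ref{lem: nu} and \ref{lem: mu} give $v(\delta)=\nu$ and $v(ac)=\mu$, so $N=v(\Delta)=2\nu+\mu\geq 3m$. From $b^2=\delta+4ac$ and the formula for $c_4$ we get
$$2v(b)\geq m,\qquad v(c_4)\geq m,\qquad\text{with equality in both if }\nu\neq\mu.$$
If $m\geq4$, then $t^2\mid b$ and $t^4\mid\delta$, against minimality. If $m=0$ or $2$, then either $\nu\neq\mu$ and $v(c_4)=m$, or $\nu=\mu$ and $N=3m$. By (B) the type is $I_N$ for $m=0$ and $I^*_{N-6}$ for $m=2$. If $m=1$ or $3$, then $2v(b)>m$ by parity. This forces $\nu=\mu$, and then $v(c_4)=v(b^2+12ac)=m$ and $N=3m$. By (B) the type is $III$ for $m=1$ and $III^*$ for $m=3$.
\end{proof}

\subsection{The two tables}
It remains to substitute the values of $\nu$ and $\mu$. We start with the smooth fibers of $\varphi$. The singular fibers of $\E_B$ above them are called \emph{extra singular fibers} in \cite{GS}.

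\begin{corollary}[{\cite[Theorem 5.5]{GS}}]\label{cor: extra}
If $B_p$ is smooth, the fiber of $\E_B$ over $p$ has type $I_{\mu_1+\mu_2}$, where the possible values of $\mu_i$ are as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c|c|c|c}
B_p\cap F_i&\text{two points}&\text{tangency}&\text{node of }I_r&\text{cusp of }II&\text{tacnode of }III\\
\hline
\mu_i&0&1&2&3&4
\end{array}
$$
This fiber is singular exactly when $\E_R|_{B_p}$ shares a branch point with the base change $s=u^2$. Every irreducible singular fiber of $\E_B$ arises in this way.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theo: formula} with $\nu=0$. Since $B_p\cdot F_i=2$, the curve $B_p$ avoids the triple point of a fiber of type $IV$, and $\mu_i>0$ exactly when $B_p\cap F_i$ is one point. For $\nu>0$ the theorem gives only reducible fibers.
\end{proof}

The reducible fibers of $\varphi$ are named as in \cite{GS}, by their number $n$ of components. A fiber of \emph{type $A_n$}, $n\geq2$, is a reduced chain whose two ends are $(-1)$-curves. A fiber of \emph{type $D_n$}, $n\geq3$, is a chain of $n-2$ curves of multiplicity $2$, the first of which is a $(-1)$-curve, with two disjoint curves of multiplicity $1$ attached to the last. All the other components are $(-2)$-curves.

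\begin{lemma}\label{lem: shapes}
A reducible fiber $B_p$ has type $A_n$ or $D_n$. Its $(-1)$-curves are sections of $\E_R$, and its $(-2)$-curves lie in fibers of $\E_R$.
\end{lemma}

\begin{proof}
As in any genus $0$ fibration, $B_p$ is a tree of smooth rational curves $\Theta$ with $\Theta^2<0$. Adjunction gives $0\leq\Theta\cdot F_1=\Theta^2+2$. So $\Theta^2$ is $-1$ or $-2$, the second assertion holds, and the multiplicities of the $(-1)$-curves add up to $B_p\cdot F_1=2$. As $\Theta\cdot B_p=0$, the multiplicities of the neighbors of $\Theta$ add up to $-\Theta^2$ times that of $\Theta$. Apply this repeatedly, starting from a $(-1)$-curve. If it has multiplicity $1$, we get a reduced chain which stops at the other $(-1)$-curve. If it has multiplicity $2$, we get a chain of double curves which forks into two simple $(-2)$-curves and stops there.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.3]{GS}, with one case added}]\label{cor: reducible}
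The conic bundle has at least one reducible fiber, and each has type $A_n$ or $D_n$ with $n\leq9$. The corresponding fibers of $\E_B$ are given in Table \ref{table: reducible}. If some $(-2)$-curve is a section of $\varphi$, then $\E_B$ has a section.
\end{corollary}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|c||c}
$B_p$&Branch fibers sharing a component with $B_p$&$\mu$&Fiber of $\E_B$\\
\hline
$A_2$&none, but the node of $B_p$ is on $F_1\cup F_2$&$1+0$&$III$\\
$A_n$&none (all other cases)&$0+0$&$I_{2n-2}$\\
$A_n$&$I_r$&$2+0$&$I^*_{2n-6}$\\
$A_3$&$III$&$3+0$&$I_1^*$\\
$A_3$&$IV$&$4+0$&$I_2^*$\\
$A_4$&$IV$&$3+0$&$III^*$\\
\hline
$D_n$&none&$1+1$&$I^*_{2n-6}$\\
$D_4$&$I_r$&$2+1$&$III^*$\\
$D_3$&$I_r$&$2+1$&$I_1^*$\\
$D_3$&$III$&$3+1$&$I_2^*$\\
$D_3$&$IV$&$4+1$&$I_3^*$\\
$D_3$&$I_r$ and $I_{r'}$&$2+2$&$I_2^*$\\
$D_3$&$I_r$ and $III$&$2+3$&$I_3^*$\\
$D_3$&$I_r$ and $IV$&$2+4$&$I_4^*$\\
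$D_3$&$III$ and $III$&$3+3$&$I_4^*$\\
$D_3$&$III$ and $IV$&$3+4$&$I_5^*$\\
$D_3$&$IV$ and $IV$&$4+4$&$I_6^*$
\end{tabular}
\medskip
\caption{Fibers of $\E_B$ over reducible fibers of $\varphi$; here $\nu=n-1$.}\label{table: reducible}
\end{table}

\begin{proof}
The first assertion follows from Lemmas \ref{lem: nu} and \ref{lem: shapes}, because $\delta$ is a form of degree $8$.

The $(-2)$-curves of $B_p$ form a connected set, and so lie in one fiber of $\E_R$, except for type $D_3$. There the two curves meet the same section, so they lie in different fibers. A connected proper union of components of $F_i$ is a chain in $I_r$, one curve in $III$, one curve in $IV$, or two curves in $IV$. So the table lists all possible positions, and Definition \ref{defi: contact} gives $\mu_i=2,3,4,3$ in these four cases.

If $F_i$ shares no component with $B_p$, it misses the $(-2)$-curves and meets each $(-1)$-curve once, at a smooth point of $F_i$. Then $\mu_i=1$ for type $D_n$, and $\mu_i=0$ for type $A_n$, unless $n=2$ and the node is on $F_i$, when $\mu_i=1$. This gives the third column, and Theorem \ref{theo: formula} gives the fourth.

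Finally, $s$ takes a constant value $s_0$ on a $(-2)$-curve. If this curve is a section of $\varphi$, it gives a $k(t)$-point of \eqref{eq: R} with $s=s_0$. Hence \eqref{eq: X} has a $k(t)$-point with $u=\sqrt{s_0}\in k\cup\{\infty\}$.
\end{proof}

\section{An example}\label{sec: example}

We show that the first row of Table \ref{table: reducible} occurs under the hypotheses of \cite[Theorem 5.3]{GS}. Let $R$ be the double cover of $\PP^1\times\PP^1$ given by
$$w^2=(t^4+1)s^2+t^4-1.$$
The branch curve is smooth of bidegree $(2,4)$. So $R$ is smooth, the projection to $t$ is a conic bundle, and the projection to $s$ is a genus 1 fibration with fiber class $-K_R$. The curve $t=1$, $w=\sqrt2\,s$ is a section of the latter, so $R$ is a rational elliptic surface. The fiber $s=1$ consists of the two $(-2)$-curves $w=\pm\sqrt2\,t^2$, which are sections of the conic bundle.

The fibers $s=0$ and $s=\infty$ are smooth, so $X$ is the smooth surface
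$$w^2=(t^4+1)u^4+t^4-1.$$
Here $\delta=-4ac=-4(t^8-1)$. Thus $\nu=\mu=1$ at each eighth root of unity, and $\E_B$ has eight fibers of type $III$. This can also be seen directly. Over $t=1$ the conic $w^2=2s^2$ has type $A_2$, and the fiber $w^2=2u^4$ of $\E_B$ is a pair of tangent rational curves.

The first row of \cite[Table 1]{GS} would give $I_2$ here, which has the same number of components and the same lattice. Accordingly, $III$ should be removed from the lists of excluded types in \cite[Remark 5.6]{GS} and \cite[Section 3.2]{GS2}.

\end{document}
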